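# Double distributions and the dual parametrization of generalized parton distributions

Claude

*Autonomous unpublished manuscript*

### – inversion, convergence, and resummation –

**Abstract.** The expansion of a generalized parton distribution (GPD) in conformal and $t$-channel SO(3) partial waves is usually taken to be equivalent to the double distribution representation. We determine when this holds in the outer region. All forward-like functions follow from one closed inversion formula, and their series converges to the GPD if and only if the GPD is holomorphic along a certain family of ellipses. For Radyushkin's ansatz this amounts to holomorphy of the parton density in a cardioid. Common Regge-type models pass the test, also on the cross-over line, while a scalar diquark model fails it. A Mellin–Barnes cutoff tied to the number of partial waves restores convergence for every double distribution.

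**Keywords:** Generalized Parton Distributions, Double Distributions, Dual Parametrization, Mellin–Barnes Integral

## 1 Introduction

Generalized parton distributions (GPDs) describe the target in deeply virtual Compton scattering and meson production [1–3]. Two kinds of representation are used to model them. Double distributions (DDs) [1,2] make support and polynomiality manifest. The expansion in conformal and SO(3) partial waves [5] also diagonalizes leading-order evolution. It is summed either with forward-like functions $Q_{2\nu}$, which gives the dual parametrization [6], or with Mellin–Barnes integrals, as in global fits [7,8]. See [9] for a recent review.

In the overview [4] the equivalence of these representations is adopted as a working assumption, with the remark that a strict proof is lacking. Polyakov and Shuvaev had already asked for a proof that their parametrization covers all GPDs, and for an inversion formula [6].

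Much is known at the level of individual terms. The first few $Q_{2\nu}$ were obtained from a small-skewness expansion [10] and evaluated for Radyushkin's DD ansatz (RDDA) [11]. Polyakov recovered the combination $\sum_\nu y^{2\nu}Q_{2\nu}$ from the cross-over line by an Abel transform [12]. Müller, Polyakov, and Semenov-Tian-Shansky showed that the two summation methods agree term by term, and computed all partial wave amplitudes of a given DD [13,14]. Zhang and Ji studied the convergence of the sum over conformal spin [15]. To our knowledge, it has not been decided whether the remaining sum over $\nu$ converges and returns the GPD.

We settle this question in the outer region. The series can diverge even for a DD that comes from light-front wave functions, so the equivalence fails in its usual form. The coefficients nevertheless always determine the GPD, and we give a summation that recovers it.

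In Sec. 2 we write the partial waves as Abel transforms. In Sec. 3 we derive the inversion formula, the convergence criterion, and the resummation. In Sec. 4 we apply the criterion to GPD models, and in Sec. 5 we conclude.

## 2 Definition and properties of the double partial wave expansion

We suppress $t$ and consider a quark GPD
$$
F(x,\eta)=\int d\beta\,d\alpha\;\delta(x-\beta-\eta\alpha)\,f(\beta,\alpha),\qquad 0<\beta\le 1-|\alpha| . \tag{1}
$$
The DD $f$ is a function or a measure, even in $\alpha$, with $\int\beta^{\sigma-1}|f|<\infty$ for some $\sigma\ge1$. This allows any Regge behavior. A $D$-term does not contribute to the outer region $\eta<x\le1$.

Put $z=x/\eta$ and $w=1/\eta$. For a scalar target, or the electric combination of nucleon GPDs, the formal expansion is $F=\theta(1-z^2)\sum B_{LJ}\,(1-z^2)P_L'(z)P_J(w)$, where $P_L'=C_{L-1}^{3/2}$. Orthogonality gives, for integer $J\ge\sigma$,
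$$
B_{LJ}=\frac{(2L+1)(2J+1)}{4L(L+1)}\int d\beta\,d\alpha\,f\int_{-1}^1 dw'\,w'P_J(w')\,P_L'(\alpha+\beta w'). \tag{2}
$$
This vanishes unless $L=J+2\nu$ with $\nu=0,1,\dots$. The forward-like functions are defined by
$$
B_{J+2\nu,J}=B_\nu(J)\equiv\int_0^1dy\,y^{J-1}N_\nu ,\qquad N_\nu=y^{2\nu}Q_{2\nu}(y). \tag{3}
$$
In the outer region both summation methods yield the same *dual series* $\sum_\nu F_\nu$ [13,14], with
$$
F_\nu=\frac1{\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}dJ\,B_\nu(J)\,\psi_{J+2\nu}(z)\,P_J(w),\qquad \psi_L(z)=-(z^2-1)\,\mathcal Q_L'(z). \tag{4}
$$
Here $\mathcal Q_L$ is the Legendre function of the second kind, $\psi_L(1)=1$, and the integral is a distribution in $w$.

We use the variables
$$
z=\cosh a,\quad w=\cosh c,\quad v=e^{-a},\quad u=v^2,\quad \tau=c-a,\quad y=e^{-\tau},
$$
so that
$$
x=\frac{y(1+u)}{1+y^2u},\qquad \eta=\frac{2yv}{1+y^2u}. \tag{5}
$$
The outer region is $0<v<1$, $\tau\ge0$, and all functions are extended by zero to $\tau<0$. A curve of fixed $y$ is an arc of an ellipse. It starts at $(x,\eta)=(y,0)$ for $v=0$ and reaches the cross-over line $x=\eta=\xi$ at $v=1$.

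• *Abel transforms.*

With $\kappa=J+\frac12$ and $\Delta(u,s)=[(e^s-1)(1-ue^{-s})]^{-1/2}$, the classical integral representations read
$$
P_J(w)=\frac1\pi\int_{-c}^{c}\frac{e^{\kappa c'}dc'}{\sqrt{2\cosh c-2\cosh c'}},\qquad
\mathcal Q_J(z)=v^{J+1}R_J(u),\quad R_J(u)=\int_0^\infty\! ds\,e^{-\kappa s}\Delta(u,s). \tag{6}
$$
They underlie the Shuvaev transform [16] and the factorization of the Froissart–Gribov projection into an Abel and a Laplace transform [17]. We use them in both variables at once.

Let $I_z^{\mu}$ be the fractional integral over $z'>z$ at fixed $w$, and $I_w^\mu$ the one over $w'<w$ at fixed $z$. The operators
$$
\mathsf A g=\sqrt{\tfrac2\pi}\,e^{a/2}\sinh a\;I_z^{1/2}\frac{g}{\sinh^2a},\qquad
\mathsf B g=\sqrt{\tfrac\pi2}\,e^{-c/2}\sinh c\;I_w^{-1/2}g
$$
commute and are invertible. Writing $\tau'=\tau-s$ and $u'=ue^{-2\tau'}$, and integrating over $s>0$, we have
$$
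\begin{aligned}
\mathsf Ag&=\int ds\,k(u,s)\,g(ue^{-2s},\tau'),\qquad k(u,s)=\frac2\pi\,\frac{e^{-s}(1-u)}{1-ue^{-2s}}\,\Delta(u,s),\\
\mathsf A^{-1}g&=\tfrac12(1-u)(1+2u\partial_u+\partial_\tau)\int ds\,e^{-s/2}\Delta(u,s)\,g(ue^{-2s},\tau'),\\
\mathsf Bg&=\tfrac12\big(\partial_\tau+\tfrac12\big)\int ds\,e^{-s/2}(1-u')\,\Delta(u',s)\,g(u,\tau'),\\
\mathsf B^{-1}g&=\tfrac2\pi\int ds\,\Delta(u',s)\,g(u,\tau').
\end{aligned} \tag{7}
$$
From (6) and (7) one finds $\mathsf A^{-1}e^{-La}=\psi_L$. For $L=0$ this gives $\int ds\,k=1$.

Now write $u^\nu N_\nu$ as the inverse Laplace integral of $B_\nu(J)e^{Jc-(J+2\nu)a}$. It vanishes for $c<a$, so the integral in $\mathsf B^{-1}$ may be extended to $-c<c'<c$, where it turns $e^{Jc}$ into $2P_J(w)$. Hence
$$
F_\nu=\mathsf B^{-1}\mathsf A^{-1}\,[u^\nu N_\nu],\qquad F_\nu(\xi,\xi)=\mathsf B^{-1}\big|_{u=1}N_\nu . \tag{8}
$$
The second formula is the Abel transform of [12].

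• *Regularity properties.*

Fix $0<r\le1$ and $0<\tau_0\le\infty$. Let $\mathcal D'_+$ be the distributions on $\tau<\tau_0$ that are supported in $\tau\ge0$. Let $\mathcal E$ be the smooth even functions of $v\in(-r,r)$ with values in $\mathcal D'_+$, and let $\mathcal O\subset\mathcal E$ be those that extend holomorphically to $|v|<r$. The four operators (7) have the following properties:

1. They map $\mathcal E$ and $\mathcal O$ into themselves.
2. They preserve vanishing to any order at $v=0$.
3. They are continuous on distributions in the strip $S=\{0<v<r,\ \tau<\tau_0\}$ with support in $\tau\ge0$.

To see this, pair (7) with a test function. The $s$-range is then bounded, and the argument $v$ is only rescaled by $e^{-s}\le1$. Each kernel is $s^{-1/2}$ times a function that is smooth in $(s,\tau')$ for $\tau'\ge0$ and holomorphic in $|u|<1$. One may therefore differentiate under the integral, and the transposed operators map test functions to test functions.

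## 3 Equivalence of the representations

### 3.1 Inversion formula

• *Theorem 1.* For every DD, the function
$$
N=\mathsf A\mathsf BF=\sqrt{y\,(z^2-1)(w^2-1)}\;\;I_z^{1/2}I_w^{-1/2}\,\frac{F}{z^2-1} \tag{9}
$$
belongs to $\mathcal E$ with $r=1$. Its Taylor series at $u=0$ is $\sum_\nu u^\nu N_\nu$, where the $N_\nu$ satisfy (3) for all integers $J\ge\sigma$. Moreover, for complex $J$ with $\mathrm{Re}\,J\ge\sigma$ and all $z>1$,
$$
\sum_{\nu=0}^\infty B_\nu(J)\,\psi_{J+2\nu}(z)=\kappa\,\Phi_J(z),\qquad \Phi_J(z)=\int_z^\infty dw\,\mathcal Q_J(w)\,F . \tag{10}
$$

*Proof.* At fixed $z$, Eq. (1) reads $F=\int f\,(W/\beta)\,\delta(w-W)$ with $W=(z-\alpha)/\beta$.

For complex $|v|<1$ we have $z\notin[-1,1]$. The support condition $|\alpha|+\beta\le1$ then implies $W\notin[-1,1]$. Thus $W=(\omega+1/\omega)/2$ defines a holomorphic self-map $\omega(v)$ of the unit disc with $\omega(0)=0$. It obeys
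$$
Y\equiv\frac\omega v=\frac{\beta\,(1+\omega^2)}{1-2\alpha v+v^2}.
$$
Schwarz's lemma gives $|Y|\le1$. The numerator and the two linear factors of the denominator have positive real parts, so $|\arg Y|<3\pi/2$. On $|v|\le r<1$ the function $\ln(Y/\beta)$ is bounded uniformly in $(\beta,\alpha)$, and it is real for real $v$. Hence $|Y|\le C_r\beta$ and $|\arg Y|\le C_r|\mathrm{Im}\,v|$.

From (6) and (7), the Laplace transform of $\mathsf BF$ in $\tau$ is $\kappa\,\phi_J(v)$, where
$$
\phi_J(v)=v^{-J}\Phi_J(z)=\int d\beta\,d\alpha\,\frac{f}{2\beta}\,(1+\omega^2)\,Y^JR_J(\omega^2).
$$
The Laplace transform of $N$ is therefore
$$
\hat N(v,J)=\kappa\int_0^\infty ds\,k(u,s)\,e^{-Js}\phi_J(ve^{-s}).
$$
It is holomorphic in $|v|<1$, and it is even in $v$ because $f$ is even in $\alpha$. For $|v|\le r$ and $\mathrm{Re}\,J\ge\sigma$, the estimates on $Y$ give
$$
|\hat N(v,J)|\le C_r|J|\,\exp\!\Big(|\mathrm{Im}\,J|\,\min\big\{\tfrac{3\pi}2,\ C_r|\mathrm{Im}\,v|\big\}\Big). \tag{11}
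$$
Cauchy's estimate on circles of radius proportional to $1/|J|$ yields $|\partial_v^m\hat N|\le C_m|J|^{m+1}$, locally uniformly for real $v$. Hence $N\in\mathcal E$, and its Taylor coefficients $N_\nu$ have the Laplace transforms $B_\nu(J)$ defined by $\hat N=\sum_\nu u^\nu B_\nu(J)$.

This power series converges for $|u|<1$. Applying $\mathsf A^{-1}$ to $\kappa\,\mathsf A\Phi_J=v^J\hat N=\sum_\nu B_\nu(J)e^{-(J+2\nu)a}$ gives (10).

It remains to identify $B_\nu(J)$ at integer $J$. Differentiate Heine's expansion of $1/(z-\zeta)$ in $\zeta$ and integrate it in $z$. For $|\zeta|\le1<z$ the result is
$$
\frac1{z-\zeta}=\sum_{L\ge1}\frac{2L+1}{L(L+1)}\,\psi_L(z)P_L'(\zeta),
$$
which converges uniformly with all $\zeta$-derivatives. Insert it into (2). By Rodrigues' formula the $w'$-integral carries a factor $\beta^{J-1}$, so the sum commutes with the integral over $f$. Since $\int_{-1}^1dw'\,w'P_J(w')/(W-w')=2W\mathcal Q_J(W)$, we obtain $\sum_LB_{LJ}\psi_L=\kappa\Phi_J$. Comparison with (10), order by order in $1/z$, gives $B_{J+2\nu,J}=B_\nu(J)$. ∎

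The $B_\nu(J)$ are polynomially bounded, so by Carlson's theorem they are the unique such interpolations of (2). At $u=0$, Eq. (9) gives $B_0(J)=\frac{J+1/2}{J+1}\int_0^1dx\,x^{J-1}q(x)$, where $q$ is the parton density. This is the known relation between $Q_0$ and $q$ [6].

### 3.2 Convergence criterion

• *Theorem 2.* For any $r\le1$ and $\tau_0$ the following are equivalent:

(i) the dual series converges in the sense of distributions on $S$;

(ii) $\sum_\nu u^\nu N_\nu$ converges in $\mathcal D'_+$ for $|v|<r$;

(iii) the Taylor series of $F$ in $v$, at fixed $y$, converges in $\mathcal D'_+$ for $|v|<r$.

The sums in (i) and (iii) then coincide. In particular, **the dual series converges to $F$ on $S$ if and only if $F\in\mathcal O$.**

*Proof.* By (8) and the continuity of the operators (7), condition (i) is equivalent to the convergence of $\sum u^\nu N_\nu$ as a distribution on $S$. This follows from (ii) by the Banach–Steinhaus theorem. Conversely, test the series with $\chi(v)\varphi(\tau)$, where $\chi\ge0$ is supported in $(r',r)$. The terms are bounded, so $\langle N_\nu,\varphi\rangle=O(r'^{-2\nu})$ for every $r'<r$. This is (ii).

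If (ii) holds with sum $\tilde N\in\mathcal O$, then $N-\tilde N$ vanishes to all orders at $v=0$. So does $F-\mathsf B^{-1}\mathsf A^{-1}\tilde N$. Thus $\mathsf B^{-1}\mathsf A^{-1}\tilde N\in\mathcal O$ is both the sum of the Taylor series of $F$ and the sum of the dual series. The same argument with $\mathsf A\mathsf B$ shows that (iii) implies (ii). ∎

Two extensions follow directly.

*Magnetic waves.* For $H+E$ the SO(3) waves are $wP_J'(w)$. The series is then $w\partial_w$ applied to the Legendre series of $(w\partial_w)^{-1}F$. Theorem 1 holds for this function, with $W\mathcal Q_J(W)$ replaced by $\int_W^\infty\mathcal Q_J$. Both $w\partial_w$ and its inverse have the regularity properties of Sec. 2, so the criterion is unchanged.

*Evolution.* Leading-order nonsinglet evolution multiplies $B_\nu(J)$ by a function of $J+2\nu$. This function and its inverse are polynomially bounded in a right half-plane. Evolution thus acts as $N\to\int ds\,e(s)N(ue^{-2s},\tau-s)$, with an invertible distribution $e$ supported in $s\ge0$. Condition (ii) is therefore independent of the scale.

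### 3.3 Resummation for arbitrary double distributions

By (10), the sum over $\nu$ always converges at fixed $J$. Any divergence comes from large $|\mathrm{Im}\,J|$, which suggests the following truncation.

• *Theorem 3.* Fix $z=\cosh a>1$, put $\Lambda=na/3$, and define
$$
F^{(n)}=\frac1{\pi i}\int_{\sigma-i\Lambda}^{\sigma+i\Lambda}dJ\;P_J(w)\sum_{\nu=0}^{n}B_\nu(J)\,\psi_{J+2\nu}(z). \tag{12}
$$
For every DD, $F^{(n)}\to F$ as a distribution in $w>1$. For each test function the error decreases faster than any power of $n$.

Suppose in addition that $f$, extended by zero, is $C^{2m}$ for $\beta>0$, with $m\ge2$ and $\int\beta^{\sigma-1}|(\beta\partial_\beta)^jf|<\infty$ for $j\le2m$. Then $F^{(n)}-F=O(n^{2-2m})$ locally uniformly in $w$.

*Proof.* On $\mathrm{Re}\,J=\sigma$, Eq. (6) gives $|P_J|\le P_\sigma$, $|\mathcal Q_J|\le\mathcal Q_\sigma$, and $|\psi_{J+2\nu}|\le C|J+2\nu|\,e^{-2\nu a}$. Cauchy's estimate in (11), with $r=e^{-a/10}$, gives
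$$
|B_\nu(J)|\le C|J|\,e^{3\pi|\mathrm{Im}J|/2}\,e^{\nu a/5}.
$$
Extending the sum in (12) to infinity therefore changes $F^{(n)}$ by at most a power of $n$ times $e^{(\pi/2-9/5)na}$. This is $O(e^{-na/5})$.

By (10), what remains is the part $|\mathrm{Im}\,J|\le\Lambda$ of
$$
F=\frac1{\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty} dJ\,\kappa\,\Phi_J(z)P_J(w). \tag{13}
$$
This identity is $\mathsf B^{-1}$ applied to the Laplace inversion formula for $\mathsf BF$.

Both $P_J$ and $\mathcal Q_J$ are eigenfunctions of $\mathcal L=\partial_w(w^2-1)\partial_w$ with eigenvalue $J(J+1)$. Integration by parts shows that $\int dw\,\varphi P_J$ decreases faster than any power of $|J|$ for a test function $\varphi$. Since $\Phi_J$ is bounded, the first claim follows.

For the second claim write $F=\int d\alpha\,f((z-\alpha)/w,\alpha)$. Then $w\partial_w$ acts on $f$ as $-\beta\partial_\beta$. The operator $\mathcal L^m$ is a combination of $(w\partial_w)^j$, $j\le2m$, with bounded coefficients. Hence $\Phi_J=O(|J|^{-2m})$, and the tail of (13) is $O(\Lambda^{2-2m})$. ∎

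The forward-like functions are thus complete: they always return the GPD in the outer region. By GPD duality [4,18] this fixes the DD for $\beta>0$.

## 4 Uses in GPD modeling

### 4.1 Radyushkin's ansatz

The RDDA [19] with normalized profile $\pi_b(\rho)\propto(1-\rho^2)^b$, $b\ge0$, reads in the outer region
$$
F=\int_{-1}^1d\rho\,\pi_b(\rho)\,\frac{w}{w-\rho}\,q(\beta),\qquad \beta=\frac{z-\rho}{w-\rho}=y\,\frac{1-2\rho v+v^2}{1-2\rho yv+y^2v^2}. \tag{14}
$$
We take $q$ continuous on $(0,1]$ and set $\tau_0=\infty$. The relevant domain turns out to be the cardioid
$$
\mathcal C=\big\{\beta\ne0:\ |\beta|<\cos^2(\tfrac12\arg\beta)\big\}=\big\{s^2:\ |s-\tfrac12|<\tfrac12\big\}.
$$

• *Theorem 4.*

(a) If the dual series converges to $F$ on a strip with some $r>0$, then $q$ is real analytic on $(0,1)$. If it does so for $r=1$, then $q$ extends holomorphically to $\mathcal C$.

(b) If $q$ is holomorphic in $\mathcal C$ and bounded there near $\beta=1$, the dual series converges to $F$ in the whole outer region.

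The boundary of $\mathcal C$ enters through the map $s_y(v)=\sqrt y\,(1+v)/(1+yv)$. It sends the unit disc onto the disc with diameter $[0,\,2\sqrt y/(1+y)]$. These discs increase with $y$ and exhaust $|s-\frac12|<\frac12$.

*Proof of (b).* With $\rho=\cos\theta$ we have $\beta=s_+s_-$, where $s_\pm=s_y(-e^{\pm i\theta}v)$. For $|v|<1$,
$$
|\beta|<\cos(\arg s_+)\cos(\arg s_-)\le\cos^2(\tfrac12\arg\beta),
$$
so $\beta\in\mathcal C$. For $|v|\le r<1$ and $y_0\le y\le1$, the point $\beta$ stays in a compact subset of $\mathcal C\cup\{1\}$. The factor $w/(w-\rho)=(1+y^2v^2)/(1-2\rho yv+y^2v^2)$ is bounded and holomorphic there. Hence $F\in\mathcal O$, and Theorem 2 applies. ∎

*Proof of (a).* Put $p=1/(1-\beta)$ and $g(p)=(1-\beta)q(\beta)$. We use the variables $p_\pm=(1\pm\eta)/(1-x)$, familiar from positivity bounds [20]. They satisfy $p_\pm=\mathcal R(\pm v)$, where
$$
\mathcal R(v)=\frac1{1-s_y(v)^2}
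$$
is univalent in the unit disc. Equation (14) becomes
$$
U\equiv(1-x)F=\frac{C_b}{(p_+-p_-)^{2b+1}}\int_{p_-}^{p_+}dp\,\big[(p_+-p)(p-p_-)\big]^b g(p). \tag{15}
$$
For an integer $m>b+1$, Abel inversion gives
$$
g(p_+)=\frac{C'}{(p_+-p_-)^{b}}\;\partial_{p_+}^m\int_{p_-}^{p_+}dp\,(p_+-p)^{m-b-2}(p-p_-)^{2b+1}\,U(p,p_-). \tag{16}
$$

*Step 1: $U$ is jointly analytic.* By Theorem 2, $U$ is holomorphic in $|v|<r$ as a distribution in $y$. By (15) it solves the Euler–Poisson–Darboux equation
$$
DU\equiv\big[(p_+-p_-)\,\partial_+\partial_--(b+1)(\partial_+-\partial_-)\big]U=0,\qquad \partial_\pm=\partial/\partial p_\pm .
$$
For $0<y<1$ and $0<|v|<1$, the maps $(y,v)\to(z,w)\to(p_+,p_-)$ are locally biholomorphic. So $D$ has regular rational coefficients in $(y,v)$, and $DU=0$ extends to complex $v$. The coefficient of $\partial_y^2$ in $D$ is a nonzero multiple of $\mathcal R'(v)\mathcal R'(-v)$ and does not vanish.

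Consequently $D^*D+(\partial_v\partial_{\bar v})^2$ is elliptic in $(y,\mathrm{Re}\,v,\mathrm{Im}\,v)$. It has analytic coefficients and annihilates $U$. Distributional solutions of such equations are real analytic ([21], Theorem 8.6.1). Since $\partial_{\bar v}U=0$, the function $U$ is holomorphic in $(p_+,p_-)$ near every point with $0<y<1$ and $0<|v|<r$.

*Step 2: $g$ is real analytic.* Real points with $p_+-p_->0$ small enough have $0<v<r$. Fix $p_-$ in (16) and split the integral at a point just below $p_+$. The lower part is analytic in $p_+$. So is the upper part, after its range is rescaled to $[0,1]$. Thus $g$ is analytic on $(1,\infty)$.

*Step 3: continuation.* Fix $y$, and let $r_0\le r$ be the largest radius for which $g\circ\mathcal R$ is holomorphic in $|v|<r_0$. By Step 2, $r_0>0$. Suppose that $r_0<r$.

Set $p_\pm=\mathcal R(v_\pm)$, and integrate in (15) and (16) along the image of the straight segment from $v_-$ to $v_+$. The difference quotient of $\mathcal R$ is holomorphic and free of zeros, so all powers are well defined. Then (15) defines a holomorphic function $\tilde U$ on the bidisc $|v_\pm|<r_0$, and it satisfies (16) there. By the identity theorem, $\tilde U=U$ near every point $(v,-v)$ with $0<|v|<r_0$.

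Let $|v_0|=r_0$. By Step 1, $\tilde U$ continues to a small bidisc around $(v_0,-v_0)$. Fix $v_-$ close to $-v_0$ with $|v_-|<r_0$. Then $\tilde U(\cdot,v_-)$ is holomorphic near the whole segment from $v_-$ to $v_0$, and (16) continues $g\circ\mathcal R$ across $v_0$. This holds for every $v_0$ on the circle, which contradicts the choice of $r_0$. Hence $r_0=r$.

For $r=1$, the density $q$ is thus holomorphic on $\{s_y(v)^2:|v|<1\}$ for each $y$. These sets increase to $\mathcal C$. ∎

One non-analytic point of $q$ is therefore enough to spoil the representation on every strip, even if $q$ is infinitely differentiable.

### 4.2 The cross-over line

The line $x=\eta$, which gives the imaginary part of the leading-order amplitude, lies on the boundary $u=1$ and needs a separate argument.

• *Theorem 5.* Let $b\ge1$. Let $q$ be holomorphic in $\mathcal C$, with $|q(\beta)|\le C|1-\beta|\,|\beta|^{-\alpha_0}$ there for some $\alpha_0<2$. Then $\sum_\nu F_\nu(\xi,\xi)=F(\xi,\xi)$ as distributions on $0<\xi<1$.

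This covers $q=\beta^{-\alpha_0}(1-\beta)^\gamma$, $\gamma\ge1$, multiplied by any polynomial in $\sqrt\beta$. Both valence and sea quark behavior are included.

*Proof.* We may assume $1<\alpha_0<2$. Put $K(\beta)=\int_{1/2}^\beta d\beta'\,q(\beta')/(1-\beta')$. Integrating along the real axis and then along a circular arc gives $|K|\le C|\beta|^{1-\alpha_0}$ in $\mathcal C$. Integration by parts in (14) yields $F=w\int d\rho\,\pi_b'(\rho)K(\beta)$.

For $\frac12\le|v|<1$ and $y_0\le y<1$ we have
$$
|z-\rho|\ge c_0(1-|v|)\,|1-v^2|,\qquad |\partial_vz|\le C|1-v^2|,\qquad c_0(1-y)^2\le|w-\rho|\le C
$$
with some $c_0>0$. It follows that
$$
|F|\le C,\qquad |\partial_vF|\le C(1-y)^{-2}(1-|v|)^{1-\alpha_0}.
$$
The maximum principle covers $|v|<\frac12$. A holomorphic function is Hölder continuous with exponent $\delta\in(0,1)$ on the closed disc if and only if its derivative is $O((1-|v|)^{\delta-1})$ ([22], Theorem 5.1). Interpolating between the two bounds, $F$ is Hölder continuous with exponent $(2-\alpha_0)/4$ and constant $C(1-y)^{-1/2}$. This constant is locally integrable in $\tau$.

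For a test function $\varphi$, Eq. (7) gives
$$
\langle N(u),\varphi\rangle=\int ds\,k(u,s)\,\Psi(u,s),\qquad \Psi(u,s)=\int d\tau\,F(ue^{-2s},\tau)\,\tilde\varphi(u,\tau+s),
$$
where
$$
\tilde\varphi(u,\tau)=\tfrac12(1-ue^{-2\tau})\int ds\,e^{-s/2}\Delta(ue^{-2\tau},s)\,\big(\tfrac12\varphi-\varphi'\big)(\tau+s).
$$
For $|u|\le1$ we have $3|1-ue^{-s}|\ge|1-u|+1-e^{-s}$. The first derivatives of $\tilde\varphi$ are therefore at most logarithmically singular at $ue^{-2\tau}=1$. So $\Psi$ is jointly Hölder continuous, with some exponent $\delta<1/2$.

The same inequality gives $\int ds\,|k|\le C$ and $\int ds\,s^\delta|\partial_uk|\le C|1-u|^{\delta-1}$. Using $\int ds\,k=1$,
$$
\partial_u\langle N,\varphi\rangle=\int ds\,\partial_uk\,\big[\Psi(u,s)-\Psi(u,0)\big]+\int ds\,k\,\partial_u\Psi=O\big((1-|u|)^{\delta-1}\big).
$$
Thus $\langle N,\varphi\rangle$ is Hölder continuous on the closed disc. By Dini's test its Taylor series converges at $u=1$, which means $\sum_\nu N_\nu=N(1)$.

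Finally, let $u\uparrow1$ in $\mathsf B^{-1}N=\mathsf AF$. The positive kernel $k$ concentrates at $s=0$, so the right side tends to $F(\xi,\xi)$. For $\tau>0$ the left side tends to $\mathsf B^{-1}|_{u=1}N(1)$. By (8), this is $\sum_\nu F_\nu(\xi,\xi)$. ∎

### 4.3 An example: the scalar diquark model

Consider the wave function model of Hwang and Müller [23], with nucleon, quark, and diquark masses $M$, $m$, $\lambda$, and with their power parameter equal to one. At $t=0$ its DD for $H+E$ (Eq. (21) of [23]) is an RDDA with $b=1$. The density $q$ is rational, with poles at the zeros of
$$
M^2\beta^2-(M^2+m^2-\lambda^2)\,\beta+m^2 .
$$
For $|M-m|<\lambda<M+m$ these zeros are complex, with $|\beta|=m/M$ and $\cos\arg\beta=(M^2+m^2-\lambda^2)/(2Mm)$. They lie in $\mathcal C$ exactly when
$$
\lambda^2<(M-m)(M+3m). \tag{17}
$$
The values chosen in [23] are $m=0.45$ GeV and $\lambda=0.75$ GeV. With the nucleon mass they satisfy (17), since $0.56<1.12$.

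**For these parameters the dual series diverges, both in the outer region and on the cross-over line.** The proof uses Theorems 2 and 4.

Because $q$ is regular on $[0,1]$, $F$ is holomorphic near the interval $-1<v<1$. If its Taylor series converged for $|v|<1$, it would therefore converge to $F$. Theorem 4(a) would then make $q$ holomorphic in $\mathcal C$, which it is not. By Theorem 2 the dual series diverges, and $\langle N_\nu,\varphi\rangle$ grows geometrically along a subsequence for some $\varphi$.

Suppose next that $\sum_\nu F_\nu(\xi,\xi)$ converged as a distribution on $0<\xi<1$. Choose any $r_1<1$. Since $|1-\beta|\le C_r(1-y)$ in (14), $F$ is holomorphic on a disc larger than $|v|\le r_1$ when $\tau$ is small. By Theorem 2, $\chi N_\nu=O(r_1^{-2\nu})$ for a suitable cutoff $\chi$ that equals one near $\tau=0$.

By (8), the Abel transform of $(1-\chi)N_\nu$ then obeys the same bound. This transform is supported away from $\tau=0$ and can be inverted continuously. Hence $N_\nu=O(r_1^{-2\nu})$ for every $r_1<1$, which contradicts the geometric growth.

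By the remarks after Theorem 2, the argument applies to the magnetic partial waves as well. Leading-order nonsinglet evolution does not remove the divergence.

## 5 Conclusions

In the outer region, the dual parametrization is the image of a Taylor series under two Abel transforms. The DD support makes this series converge at each fixed complex angular momentum. Convergence in momentum fraction space needs more, namely holomorphy of the GPD along the ellipses (5). For the RDDA this becomes the cardioid condition on the parton density.

Models with finitely many SO(3) waves remain legitimate. One cannot assume, however, that adding the exact higher waves brings a truncation closer to the true GPD. Theorems 4 and 5 justify the procedure for common Regge-type RDDA models, and the diquark model shows that it can fail. The truncation (12) converges in all cases, and it requires only that the length of the Mellin–Barnes contour be tied to the number of waves.

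Our statements concern quark GPDs, and convergence is meant in the sense of distributions unless stated otherwise. We have not studied the series in the central region or for gluons. The resummation (12) is proved for $x>\eta$.

## References

1. D. Müller, D. Robaschik, B. Geyer, F.-M. Dittes, J. Hořejši, Fortschr. Phys. 42, 101 (1994).
2. A. V. Radyushkin, Phys. Rev. D 56, 5524 (1997).
3. X. Ji, Phys. Rev. D 55, 7114 (1997).
4. D. Müller, Few-Body Syst. 55, 317 (2014), arXiv:1405.2817.
5. M. V. Polyakov, Nucl. Phys. B 555, 231 (1999).
6. M. V. Polyakov, A. G. Shuvaev, hep-ph/0207153.
7. D. Müller, A. Schäfer, Nucl. Phys. B 739, 1 (2006).
8. K. Kumerički, D. Müller, Nucl. Phys. B 841, 1 (2010).
9. Y. Guo, X. Ji, Y. Ji, J. Zhang, arXiv:2609.19544.
10. K. M. Semenov-Tian-Shansky, Eur. Phys. J. A 36, 303 (2008).
11. M. V. Polyakov, K. M. Semenov-Tian-Shansky, Eur. Phys. J. A 40, 181 (2009).
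12. M. V. Polyakov, Phys. Lett. B 659, 542 (2008).
13. D. Müller, M. V. Polyakov, K. M. Semenov-Tian-Shansky, JHEP 03, 052 (2015).
14. D. Müller, K. M. Semenov-Tian-Shansky, arXiv:1608.01850.
15. H.-C. Zhang, X. Ji, arXiv:2408.04133.
16. A. G. Shuvaev, Phys. Rev. D 60, 116005 (1999); J. D. Noritzsch, Phys. Rev. D 62, 054015 (2000).
17. J. Faraut, G. A. Viano, J. Math. Phys. 27, 840 (1986).
18. N. Chouika, C. Mezrag, H. Moutarde, J. Rodríguez-Quintero, Eur. Phys. J. C 77, 906 (2017).
19. I. V. Musatov, A. V. Radyushkin, Phys. Rev. D 61, 074207 (2000).
20. P. V. Pobylitsa, Phys. Rev. D 67, 034009 (2003).
21. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).
22. P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970).
23. D. S. Hwang, D. Müller, Phys. Lett. B 660, 350 (2008), arXiv:0710.1567.
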